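\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{examples}[lemma]{Examples}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tr}{{}^t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Projectors on the intermediate algebraic Jacobians\\ of a projective morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:X\to S$ be a projective morphism from a smooth complex variety of dimension $d$. We construct a self-dual system of mutually orthogonal idempotents in $CH_d(X\times_SX)\otimes\Q$ which extends Vial's projectors on the intermediate algebraic Jacobians across the singular fibres of $f$. We make no non-degeneracy assumption on the cohomology: the idempotents compute the Abel-Jacobi map modulo the kernel of the intersection pairing. They exist for every $f$ if $\dim S\le2$, and those with dense support exist for every $f$ after a birational modification of $S$. Over an arbitrary base, we prove that if the fibres have representable Chow groups, then the relative motive of $X$ is a sum of intermediate extensions of twisted Artin motives and twisted $\h_1$'s of abelian varieties. Relaxing our numerical bounds by one would prove the Lefschetz standard conjecture for all threefolds.
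\end{abstract}

\section*{Introduction}

Let $f:X\to S$ be a surjective projective morphism of irreducible quasi-projective complex varieties, with $X$ smooth of dimension $d$, and let $L$ be a relatively ample line bundle. Chow groups and homology groups have rational coefficients. Motives are covariant, and $M(j)$ is the product of $M$ with the $j$-th power of the Lefschetz motive.

Suppose first that $S$ is a point. Write $N_i(X)\subseteq H_i(X)$ for the subspace spanned by the images of the homology of curves under correspondences; it is denoted $N^{\lfloor i/2\rfloor}H_i(X)$ in \cite{V1}. Write $J^a_j(X)$ for the image of the Abel-Jacobi map on algebraically trivial $j$-cycles. Building on the Albanese and Picard projectors of Murre \cite{Mu} and Scholl \cite{Sch}, Vial \cite{V1} obtained the following results (see also \cite{MSa,V2}).
\begin{itemize}
\item If the pairings $N_i(X)\times N_{2d-i}(X)\to\Q$ are non-degenerate, then the $N_i(X)$ are cut out by a self-dual system of orthogonal idempotents in $CH_d(X\times X)$. These satisfy hard Lefschetz, and they compute the cycle class and Abel-Jacobi maps.
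\item If the Chow groups of $X$ are representable, then $\h(X)$ is a sum of Lefschetz motives and of the motives $\h_1(J^a_j(X))(j)$.
\end{itemize}
Our aim is to construct the idempotents without the non-degeneracy assumption, and to prove both results over a base, singular fibres included.\medskip

For a point $s$ of the scheme $S$, let $Z_s$ be its closure, and put $\dim s=\dim Z_s$ and $m_s=d-\dim s$. The generic point is denoted $\eta$. We index the decomposition theorem \cite{BBD} as follows:
$$Rf_*\Q[d]\simeq\bigoplus_{s,i}\IC_{Z_s}(V_{s,i})[i-m_s].$$
Here $V_{s,i}$ is a local system on a dense open subset of $Z_s$. It is a quotient of the local system of the $H_i(X_t)$, with equality if $s=\eta$, and it is dual to $V_{s,2m_s-i}$. Let $N_{s,i}\subseteq V_{s,i}$ be spanned by the images of the homology of smooth projective curves $C$ over the residue field $k(s)$ under correspondences in $CH_*(C\times X_s)$. Let
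$$N^0_{s,i}=N_{s,i}\cap N_{s,2m_s-i}^{\perp}$$
be the kernel of the pairing. If $Y$ is a very general fibre of $f$, we denote by $\bar J_j(Y)$ the quotient of $J^a_j(Y)$ by the abelian subvariety attached to $N^0_{\eta,2j+1}$ (compare the higher Picard varieties of \cite{HSa}). Under Vial's assumption, $N^0=0$ and $\bar J_j(Y)=J^a_j(Y)$.

A scheme $U$, possibly singular and non-complete, has \emph{representable Chow groups} if there are a smooth projective curve $C$, not necessarily connected, and $\Gamma\in CH_*(C\times U)$ such that $\Gamma_*CH_0(C)$ contains $CH_*(U)_\alg$. For a projective scheme $F$, let $\rho(F)$ be the least dimension of a closed subset $W$ such that $F\setminus W$ has representable Chow groups. This is computed over the algebraic closure of the ground field, with $\dim\emptyset=-\infty$. The only condition that we put on the Chow groups of a fibre is
$$2\rho(X_s)\le m_s+1.\eqno(*)$$
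Finally, $\IC(P)$ denotes the intermediate extension to $S$ of a Chow motive $P$ over $k(s)$; see definition \ref{defIC}.

\begin{theorem}\label{T1}
Let $\Sigma$ be the set of points of $S$ of dimension at most $2$. If $(*)$ holds at every point over which $f$ is not smooth, let $\Sigma=S$ instead. There exist mutually orthogonal idempotents $\Pi_{s,i}\in CH_d(X\times_SX)$, for $s\in\Sigma$ and $i\in\mathbf Z$, almost all zero, with the following properties.
\begin{itemize}
\item $\tr\Pi_{s,i}=\Pi_{s,2m_s-i}$.
\item $\Pi_{s,i}$ kills $N^0_{s,i}$ and every $V_{s',i'}$ with $(s',i')\ne(s,i)$. It projects $V_{s,i}$ onto a complement of $N^0_{s,i}$ in $N_{s,i}$.
\item $(X,\Pi_{s,2j})\simeq\IC(A_{s,j})(j)$ for an Artin motive $A_{s,j}$ over $k(s)$, and $(X,\Pi_{s,2j+1})\simeq\IC(\h_1(B_{s,j}))(j)$ for an abelian variety $B_{s,j}$ over $k(s)$.
\item If $i\ge m_s$ and $N^0_{s,i}=N^0_{s,2m_s-i}=0$, then $L^{i-m_s}$ induces an isomorphism of relative Chow motives $(X,\Pi_{s,i})\to(X,\Pi_{s,2m_s-i})(i-m_s)$.
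\item Suppose $\eta\in\Sigma$ and let $Y$ be a very general fibre. The kernel of $\Pi_{\eta,2j}$ on $CH_j(Y)$ consists of the numerically trivial cycles. The kernel of $\Pi_{\eta,2j+1}$ on $CH_j(Y)_\alg$ is the kernel of the Abel-Jacobi map to $\bar J_j(Y)\otimes\Q$, and the fibre of $B_{\eta,j}$ is isogenous to $\bar J_j(Y)$.
\end{itemize}
Moreover, for arbitrary $f$ there is a projective birational morphism $S'\to S$, with $S'$ smooth, such that $\eta$ may be added to $\Sigma$ for every projective model $X'\to S'$ of $X_\eta$ with $X'$ smooth.
\end{theorem}

When $S$ is a point and the pairings are non-degenerate, we recover theorems 1, 2 and 3 of \cite{V1} over $\C$. Without that assumption, \cite[\S1]{V1} produces idempotents one at a time, but does not obtain their duality, their orthogonality or their action on Chow groups. The appearance of $N^0$ cannot be avoided, and $N^0$ always vanishes for cycles of codimension $2$ in odd degree (remark \ref{codim2}).

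The second theorem is the relative form of the main implication of \cite[theorem 4]{V1}.

\begin{theorem}\label{T2}
Consider the following statements.
\begin{enumerate}
\item The motive of $X$ over $S$ is a finite sum $\bigoplus_{s,j}\big(\IC(A_{s,j})\oplus\IC(\h_1(B_{s,j}))\big)(j)$, with $A_{s,j}$ an Artin motive and $B_{s,j}$ an abelian variety over $k(s)$.
\item $N_{s,i}=V_{s,i}$ for all $s$ and $i$, and the kernel of $CH_d(X\times_SX)\to\End(Rf_*\Q)$ is a nilpotent ideal.
\item Condition $(*)$ holds at every point of $S$.
\item Every closed fibre of $f$ has representable Chow groups.
\end{enumerate}
Then $4\Rightarrow3\Rightarrow2\Leftrightarrow1$. If $f$ is smooth, the four statements are equivalent.
\end{theorem}

Neither the flatness of $f$ nor the smoothness of $S$ is required. Corti and Hanamura \cite{CH} conjectured that the decomposition theorem always lifts to relative Chow motives. Our idempotents prove the following case of their conjecture, which for $S$ a point is the basic theorem of \cite[\S4.1]{V1}.

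\begin{theorem}\label{T3}
Assume that every irreducible component $F$ of every closed fibre has a desingularization $\tilde F$ with $H_i(\tilde F)=N_i(\tilde F)$ for $i>\dim F$. If $\dim S\ge3$, assume also, for the fibres along which $f$ is not smooth, that $CH_j(\tilde F)_\alg$ is representable for $j\le(\dim F-3)/2$. Then the diagonal in $CH_d(X\times_SX)$ is a sum of mutually orthogonal idempotents which realize to the summands $\IC_{Z_s}(V_{s,i})[i-m_s]$. This decomposition is self-dual and satisfies relative hard Lefschetz modulo rational equivalence.
\end{theorem}

This applies over any base if the components of the fibres are rationally connected of dimension at most $4$. It also applies to every flat family of cubic fourfolds with smooth total space.

Relative decompositions were previously obtained for semismall maps \cite{dCM1}, conic bundles \cite{NS}, morphisms from threefolds \cite{MSS} (see also \cite{RV}), and smooth families with Tate fibres and certain quadric bundles \cite{CDN}. The closest general result is that of Wildeshaus \cite{W}, who assumes that the source has a stratification built from Tate motives and finite-dimensional motives. Condition $(*)$ concerns only the Chow groups of the whole fibre. For instance, the components of a fibre may meet along arbitrary varieties. We take from \cite{W} the idea of characterizing intermediate extensions by nilpotence, from de Cataldo and Migliorini \cite{dCM2} the use of the intersection forms of the fibres, and from \cite{Mu,V1} the formula $\Gamma\circ\gamma\circ\tr\Gamma$ for the projectors. These are linked by lemma \ref{local}, an argument in the manner of Bloch and Srinivas \cite{BS} carried out on a singular fibre.\medskip

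One would like theorem \ref{T1} to hold with $\Sigma=S$ and $N^0=0$ for every $f$. We prove neither. The vanishing of $N^0_{\eta,i}$ in even degrees is the coincidence of homological and numerical equivalence. As for $\Sigma$, proposition \ref{sharp} shows that replacing $2$ by $3$, or $m_s+1$ by $m_s+2$, would give the Lefschetz standard conjecture for all threefolds.

The first section sets up the relative motives that we need. The second constructs the idempotents, assuming that certain intermediate extensions exist. The third produces these extensions and proves theorems \ref{T1} and \ref{T2}. The last one contains theorem \ref{T3} and proposition \ref{sharp}.

\section{Motives of curve type over a base}

\paragraph{Over a field.} Let $K$ be the function field of a complex variety. A motive in the category $\M(K)$ of Chow motives is \emph{of curve type} if it is a direct summand of a finite sum of motives $\h(C)(j)$, with $C$ smooth projective over $K$ of dimension at most $1$. We do not ask $C$ to be geometrically connected. Hence a correspondence which factors through such a motive over $\bar K$ already does so over $K$: push forward from a finite extension and divide by the degree.

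Recall the following from \cite[\S3]{Sch} and \cite{V2}. A motive of curve type is a sum $\bigoplus Q_i$, where $Q_{2j}$ is the $j$-th twist of an Artin motive and $Q_{2j+1}=\h_1(B)(j)$ for an abelian variety $B$. For fixed $i$, the motives $Q_i$ form a semisimple abelian category on which homology is faithful. Also, $\Hom(Q_i,Q'_{i'})=0$ unless $0\le i'-i\le2$. Therefore:
\begin{itemize}
\item[(C1)] a composite of three homologically trivial morphisms between motives of curve type is zero;
\item[(C2)] modulo homological equivalence, motives of curve type form a semisimple abelian category. In particular, for every morphism $\phi$ there is a morphism $\gamma$ with $\phi\gamma\phi=\phi$ in homology.
\end{itemize}

\begin{lemma}\label{div}
Let $T$ and $T'$ be smooth projective over $K$. A cycle of codimension at most $1$ on $T\times T'$ factors through a motive of curve type. For $i\ge2\dim T-1$, the group $H_i(T)$ is spanned by the homology of curves.
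\end{lemma}
\begin{proof}
We may work over $\bar K$ with $T$ and $T'$ connected. The fundamental class, and the divisors pulled back from a factor, factor through Lefschetz motives. Modulo such divisors, a divisor is determined by the induced map $\mathrm{Alb}_T\to\mathrm{Pic}^0_{T'}$, so it is unchanged by composition with the Albanese projector of $T$. The Albanese and Picard motives of $T$ are of curve type, and the homology of the latter is $H_{2\dim T-1}(T)$ \cite[3.9 and 4.4]{Sch}.
\end{proof}

\paragraph{Relative motives.} We use the category $\M(S)$ of \cite[\S2]{CH}, written covariantly. Its objects are the direct summands of finite sums of motives $\h(Y)(j)$, where $Y$ is smooth over $\C$ and $g:Y\to S$ is projective. For $Y$ connected,
$$\Hom\big(\h(Y)(j),\h(Y')(j')\big)=CH_{\dim Y+j-j'}(Y\times_SY').$$
Restriction to an open subset of $S$ is full, and a morphism vanishes there if and only if it is represented by a cycle supported over the complement. Composition is defined by refined intersection. Thus the composite of cycles supported over closed subsets $Z$ and $Z'$ is supported over $Z\cap Z'$.

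Transposition defines a duality $M\mapsto M^*$, which we normalize by $(\h(Y)(j))^*=\h(Y)(d-\dim Y-j)$, so that $\h(X)^*=\h(X)$. There is a realization functor $R$ with $R(\h(Y)(j))=Rg_*\Q[2\dim Y+2j]$ \cite[2.11]{CH}. Up to a shift, it takes this duality to Verdier duality.

We say that something holds \emph{near $s$} if it holds in the direct limit of the categories $\M(U)$ over the open neighbourhoods $U$ of $s$. Spreading out smooth projective $k(s)$-varieties over an open subset of $Z_s$ gives a fully faithful functor $\iota_s$ from $\M(k(s))$ to this limit. We have
$$(\iota_sP)^*=\iota_s(P^\vee(m_s))\quad\text{and}\quad\Hom(\iota_s\h(T)(j),\h(X))=CH_{\dim T+j}(T\times_{k(s)}X_s).$$

\paragraph{The functors $V_s$.} The complex $R(M)$ is semisimple by the decomposition theorem. Let $V_{s,i}(M)$ be the local system underlying the summand with strict support $Z_s$ of the perverse sheaf ${}^p\mathcal H^{-i-\dim s}R(M)$. We consider it up to restriction to dense open subsets of $Z_s$. Put $V_s=\bigoplus_iV_{s,i}$ and $V=(V_s)_s$. The functor $V_s$ is additive and depends only on $M$ near $s$. It satisfies
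$$V_{s,i}(\iota_sP)=H_i(P),\qquad V_{s,i}(M^*)=V_{s,2m_s-i}(M)^\vee,\qquad V_{s,i}(\h(X))=V_{s,i}.$$

In these terms, $N_s=\bigoplus_iN_{s,i}$ is the sum of the images of $V_s(\Gamma)$ for all $\Gamma:\iota_sQ\to\h(X)$ with $Q$ of curve type. One such $\Gamma$ suffices, and $N_s$ is stable under $L$. For very general $t\in Z_s$, the stalk of $N_s$ at $t$ is spanned by all correspondences from complex curves to $X_t$. Indeed, if $t$ is generic over a countable field of definition, such a correspondence moves in a family over a variety dominating $Z_s$, and we may restrict this family to a multisection.

For each $s$, choose a surjective morphism $E\to X_s$ with $E$ smooth projective over $k(s)$. Let $\eps:\iota_s\h(E)\to\h(X)$ be its graph.

\begin{lemma}\label{eps}
The map $V_s(\eps)$ is surjective. Near $s$, every endomorphism of $\h(X)$ supported over $Z_s$ has the form $\eps\,\gamma\,\tr\eps$ with $\gamma\in CH_{m_s}(E\times E)$.
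\end{lemma}
\begin{proof}
The second claim is the surjectivity of $CH_{m_s}(E\times E)\to CH_{m_s}(X_s\times X_s)$.

For the first claim, put $m=m_s$, let $u:Z_s\to S$ be the inclusion, and shrink $S$ around $s$. In degree $-i-2\dim s$, the stalk at a general point $t\in Z_s$ of $u^!R(\h(X))\to u^*R(\h(X))$ is the intersection form
$$H_i(X_t)\longrightarrow H^{2m-i}(X_t)$$
of $X_t$ inside the preimage of a transversal slice, which is smooth of dimension $m$. On the summands with strict support $Z_s$, the map $u^!\to u^*$ is an isomorphism. On those with larger support, it is zero on cohomology sheaves, by the support conditions defining intersection complexes. So the stalk of $V_{s,i}$ is the quotient of $H_i(X_t)$ by the kernel of the form.

After the appropriate Tate twist, the form is a morphism of mixed Hodge structures whose source has weights $\ge-i$ and whose target has weights $\le-i$. By strictness, $W_{-i}H_i(X_t)$ surjects onto the stalk of $V_{s,i}$. By \cite[8.2.5]{De}, $W_{-i}H_i(X_t)$ is the image of the homology of any smooth projective variety surjecting onto $X_t$, and in particular of $H_i(E_t)$.
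\end{proof}

\paragraph{Intermediate extensions.} The following definition is modelled on \cite{W}.

\begin{definition}\label{defIC}
Let $P\in\M(k(s))$. An \emph{intermediate extension} $\IC(P)$ is an object of $\M(S)$ such that
\begin{itemize}
\item it vanishes on $S\setminus Z_s$ and is isomorphic to $\iota_sP$ near $s$;
\item $V_{s'}(\IC(P))=0$ for $s'\ne s$;
\item the kernel of the surjection $\End(\IC(P))\to\End(P)$ is a nilpotent ideal.
\end{itemize}
An object of $\M(S)$ is \emph{of curve type} if it is a finite sum of intermediate extensions of motives of curve type over residue fields of $S$.
\end{definition}

Since restriction is full, $\IC(P)$ is unique up to isomorphism if it exists. Since idempotents lift along nilpotent ideals, every direct summand of $P$ then has an intermediate extension as well.

\begin{lemma}\label{cat}
Objects of curve type in $\M(S)$ are stable under sums, twists, duals and direct summands. Let $\phi:\cQ\to\cQ'$ be a morphism between two of them.
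\begin{itemize}
\item The kernel of $V$ on $\End(\cQ)$ is nilpotent.
\item The projection of $V(\cQ)$ onto $V_{s,i}(\cQ)$ is induced by some $\pi_{s,i}\in\End(\cQ)$.
\item There is $\gamma:\cQ'\to\cQ$ with $V(\phi\gamma\phi)=V(\phi)$.
\item If $V(\phi)$ is an isomorphism, then so is $\phi$.
\end{itemize}
\end{lemma}
\begin{proof}
An ideal of an additive category which is nilpotent on $M$ and on $M'$ is nilpotent on $M\oplus M'$. Indeed, each term of a long product of matrices passes many times through one of the two objects. It follows that $\IC(P)\oplus\IC(P')=\IC(P\oplus P')$ for motives over the same residue field. Together with (C1), it also gives the first point.

Write $\cQ=\bigoplus_s\IC(P_s)$ and $\cQ'=\bigoplus_s\IC(P'_s)$. Morphisms between summands attached to different points are killed by $V$. Hence $\Hom(\cQ,\cQ')/\ker V$ is the product of the groups $\Hom(P_s,P'_s)$ modulo homological equivalence. The second and third points now follow from the grading and from (C2), and the fourth follows from the first and the third. An idempotent of $\cQ$ is congruent modulo $\ker V$, hence conjugate, to a diagonal idempotent. This gives stability under direct summands. Stability under twists and duals is clear.
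\end{proof}

\section{The projectors $\Pi_{s,i}$}

\subsection{A lifting lemma}

\begin{lemma}\label{lift}
Let $J$ be a $\Q$-algebra, not necessarily unital, with an anti-involution $x\mapsto\tr x$. Let $J_0$ be a nil ideal stable under it. A finite family of orthogonal idempotents of $J/J_0$ which is permuted by the involution lifts to a family of orthogonal idempotents of $J$ which is permuted in the same way.
\end{lemma}
\begin{proof}
Suppose that $x\in J$ reduces to $\sum c_k\bar p_k$, where the $\bar p_k$ are orthogonal idempotents and the $c_k$ are distinct non-zero rational numbers. Then $x$ is killed by a power of $T\prod(T-c_k)$. Its spectral projectors for the $c_k$ are polynomials in $x$ without constant term, and they are orthogonal idempotents lifting the $\bar p_k$.

Apply this to the sums $\bar p_k$ over the orbits of the involution, with a lift $x=\tr x$. We obtain orthogonal idempotents $p_k=\tr p_k$. For an orbit $\{\bar e,\tr\bar e\}$ with two elements, apply it again in $p_kJp_k$, to a lift $y=-\tr y$ of $\bar e-\tr\bar e$. The involution exchanges the spectral projectors of $y$ for $1$ and $-1$.
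\end{proof}

\subsection{The construction}

Call a point $s$ \emph{admissible} if there are a motive $Q$ of curve type over $k(s)$ such that $\IC(Q)$ exists, and a morphism $\iota_sQ\to\h(X)$ which maps $H_*(Q)$ onto $N_s/N_s^0$.

\begin{proposition}\label{constr}
Let $\Sigma$ be any set of admissible points. Then there exist idempotents $\Pi_{s,i}$, $s\in\Sigma$, which are mutually orthogonal and have the five properties listed in theorem \ref{T1}.
\end{proposition}
\begin{proof}
Only finitely many points have $V_s\ne0$, and restriction is full. So there are an object $\cQ$ of curve type in $\M(S)$ and a morphism $\Gamma:\cQ\to\h(X)$ such that the image $N'_s$ of $V_s(\Gamma)$ satisfies $N'_s+N^0_s=N_s$ for $s\in\Sigma$, and is zero for $s\notin\Sigma$. The kernel of $V_s(\tr\Gamma)$ is $(N'_s)^\perp$.

Let $J\subseteq\End(\h(X))$ be the ideal of the endomorphisms which factor through an object of curve type, and let $J_0=J\cap\ker V$. Both ideals are stable under transposition. The ideal $J_0$ is nil: if $a=\beta\alpha\in J_0$ is such a factorization, then $(\alpha\beta)^2=\alpha a\beta$ is killed by $V$, so it is nilpotent by lemma \ref{cat}.

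We write $\equiv$ for congruence modulo $\ker V$. The morphism $\phi=\tr\Gamma\circ\Gamma:\cQ\to\cQ^*$ is equal to its transpose. By lemma \ref{cat}, there is $\gamma_0$ with $\phi\gamma_0\phi\equiv\phi$. Put $\gamma_1=\frac12(\gamma_0+\tr\gamma_0)$ and $\gamma=\gamma_1\phi\gamma_1$. Then
$$\tr\gamma=\gamma,\qquad\phi\gamma\phi\equiv\phi,\qquad\gamma\phi\gamma\equiv\gamma.$$
Hence $e=\Gamma\,\gamma\,\tr\Gamma$ satisfies $\tr e=e$ and $e^2\equiv e$. Let $s\in\Sigma$. The projector $V_s(e)$ has its image in $N'_s$, and it kills $(N'_s)^\perp\supseteq N^0_s$. The relation $\tr\Gamma\,e\,\Gamma\equiv\tr\Gamma\,\Gamma$ shows that, for $x$ in $N'_s$, the element $ex-x$ lies in $N'_s\cap(N'_s)^\perp\subseteq N^0_s$. So the image of $V_s(e)$ is a complement of $N^0_s$ in $N_s$.

Now set $e_{s,i}=\Gamma\,\pi_{s,i}\,\gamma\,\tr\Gamma\in J$. Then $V(e_{s,i})$ is the $(s,i)$-component of $V(e)$. In $J/J_0$, the $e_{s,i}$ are therefore orthogonal idempotents with $\tr e_{s,i}=e_{s,2m_s-i}$. Lemma \ref{lift} lifts them to idempotents $\Pi_{s,i}\in J$ with the first two properties.

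As $\Pi_{s,i}$ lies in $J$, the motive $(X,\Pi_{s,i})$ is a direct summand of an object of curve type, hence is of curve type. Its image under $V$ is concentrated at $(s,i)$. This is the third property.

Under the assumption of the fourth property, $N_{s,i}$ and $N_{s,2m_s-i}$ have the same rank. The map $L^{i-m_s}$ sends the former into the latter, and it is injective by the relative hard Lefschetz theorem. So $\Pi_{s,2m_s-i}\,L^{i-m_s}\,\Pi_{s,i}$ becomes an isomorphism under $V$, and lemma \ref{cat} shows that it is one.

Finally, let $p_i$ be the restriction of $\Pi_{\eta,i}$ to a very general fibre $Y$. The isomorphisms of the third property restrict to $Y$. Thus $(Y,p_{2j})$ is a sum of copies of the $j$-th power of the Lefschetz motive, and $(Y,p_{2j+1})\simeq\h_1(B)(j)$, where $B$ is the fibre of $B_{\eta,j}$. The cycle class map is injective on $CH_j$ of the first motive, and the Abel-Jacobi map is injective on $CH_j$ of the second. It follows that $p_{2j}z=0$ if and only if $p_{2j}$ kills the class of $z$, that is, if and only if this class lies in $N^0_{\eta,2j}$. In the same way, for $z$ algebraically trivial, $p_{2j+1}z=0$ if and only if $p_{2j+1}$ kills the Abel-Jacobi image of $z$. Up to isogeny, $p_{2j+1}$ acts on $J_j^a(Y)$ as a projector with image $B$, whose kernel is the subvariety attached to $N^0_{\eta,2j+1}$. This proves the fifth property.
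\end{proof}

\begin{remark}\label{codim2}
Let $S$ be a point. Suppose that an idempotent $p$ factors through a motive of curve type and has image $N_i(X)$ in homology. Then $\langle x,y\rangle=\langle x,\tr p\,y\rangle$ for $x\in N_i(X)$ and $y\in H_{2d-i}(X)$, and $\tr p\,y$ lies in $N_{2d-i}(X)$. Hence $N^0_{\eta,i}=0$. So the projector onto $N_i(X)$ exists in this form exactly when $N^0_{\eta,i}=0$.

This one-sided condition always holds for $i=2d-3$ and $d\ge3$, by a classical argument (cf.\ \cite{Mu2}). The Hodge substructure $N_{2d-3}(X)$ of $H^3(X)$ contains $LH^1(X)$, so it is the sum of $LH^1(X)$ and of a primitive Hodge substructure. The form $\int L^{d-3}xy$ is then non-degenerate on it by the Hodge-Riemann relations. Thus $\Pi_{\eta,2d-3}$ computes the Abel-Jacobi map itself on cycles of codimension $2$, for every smooth projective $X$.
\end{remark}

\section{Representability of the Chow groups of the fibres}

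\subsection{Correspondences supported on a fibre}

\begin{lemma}\label{local}
Assume that $(*)$ holds at $s$. Then $N_s=V_s(\h(X))$. Moreover, near $s$, every endomorphism of $\h(X)$ supported over $Z_s$ factors through $\iota_sQ$ for some motive $Q$ of curve type.
\end{lemma}
\begin{proof}
Let $\Omega$ be an algebraic closure of $k(s)$ and put $F=X_s\otimes\Omega$. Choose a closed subset $W\subseteq F$, with $2\dim W\le m_s+1$, such that $U=F\setminus W$ has representable Chow groups.

The group of cycles on $U$ modulo algebraic equivalence is countable. So there are countably many smooth projective curves $C_\nu$ and cycles $\Gamma_\nu\in CH_*(C_\nu\times F)$ such that
$$\bigoplus_\nu CH_0(C_\nu)\longrightarrow CH_*(U)$$
is surjective. All these data are defined over a countable subfield $k_0$ of $\Omega$. If $T$ is a variety over $\Omega$, then the algebraic closure of $\Omega(T)$ is isomorphic to $\Omega$ over $k_0$. The map above therefore stays surjective over this algebraic closure. Pushing forward from finite extensions, we see that it stays surjective over $\Omega(T)$.

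We claim that, for $T$ smooth projective over $\Omega$, every $z\in CH_*(T\times F)$ is the sum of a class supported on $T\times W$ and of finitely many classes $\Gamma_\nu\circ\alpha_\nu$ with $\alpha_\nu\in CH_*(T\times C_\nu)$. We argue by induction on $\dim T$, and we may take $T$ connected. By the surjectivity over $\Omega(T)$ and by localization, after subtracting such classes we may assume that $z$ is supported on $D\times F$ for a proper closed subset $D$ of $T$. Let $\tilde D$ be a desingularization of $D$. Then $z$ is the push-forward of a class on $\tilde D\times F$. The induction hypothesis applies to that class, and classes of the required form push forward to classes of the required form. This proves the claim.

Apply the claim to the graph of $E\to X_s$. Lift the part supported on $E\times W$ to a desingularization of $W$. Everything is defined over a finite extension of $k(s)$, from which we push forward. We obtain
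$$\eps=\Gamma\alpha+\eps'\beta.$$
Here $\Gamma:\iota_sQ_0\to\h(X)$ with $Q_0$ of curve type, and $\eps':\iota_s\h(\tilde W)\to\h(X)$ with $\tilde W$ smooth projective over $k(s)$ and $2\dim\tilde W\le m_s+1$.

By lemma \ref{eps}, $V_{s,i}$ is spanned by the images of $H_i(Q_0)$ and $H_i(\tilde W)$. If $i\ge m_s$, then $i\ge2\dim\tilde W-1$, so $N_{s,i}=V_{s,i}$ by lemma \ref{div}. The relative hard Lefschetz theorem gives the same equality for $i<m_s$.

By lemma \ref{eps} again, an endomorphism supported over $Z_s$ has the form $\eps\gamma\,\tr\eps$ near $s$. Expand this expression. Three of the four terms factor through $\iota_sQ_0$ or its dual. The fourth is $\eps'(\beta\gamma\,\tr\beta)\,\tr\eps'$, where $\beta\gamma\,\tr\beta\in CH_{m_s}(\tilde W\times\tilde W)$ has codimension at most $1$. Lemma \ref{div} applies to it.
\end{proof}

\subsection{Nilpotence and splitting}

Let $I\subseteq\End(\h(X))$ be the ideal of the endomorphisms which vanish near $\eta$.

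\begin{proposition}\label{nil}
Assume that $(*)$ holds at every point over which $f$ is not smooth. Then $I\cap\ker V$ is a nilpotent ideal.
\end{proposition}
\begin{proof}
Let $a\in I\cap\ker V$ be supported over a proper closed subset $Z$ of $S$, and let $s$ be a generic point of $Z$. We first show that $a^7=0$ near $s$.

Suppose that $f$ is smooth over $s$, and take $E=X_s$. The variety $S$ is then smooth at $s$. Near $s$, the normal bundle of $f^{-1}(Z_s)$ is trivial of positive rank, so $\tr\eps\,\eps=0$ by the self-intersection formula. Since $a=\eps\gamma\,\tr\eps$, we get $a^2=0$ near $s$.

Otherwise, lemma \ref{local} gives a factorization $a=\beta\alpha$ through $\iota_sQ$, with $Q$ of curve type. The endomorphism $c=\alpha a\beta$ of $Q$ is homologically trivial, because $V_s(a)=0$. So $c^3=0$ by (C1), and $a^7=\beta c^3\alpha=0$ near $s$.

Now write $a=\sum a_s$, where $s$ runs through the generic points of $Z$ and $a_s$ is supported over $Z_s$. Each $a_sa^7$ is supported over a proper closed subset of $Z_s$. Hence $a^8$ is supported over a closed subset of dimension less than $\dim Z$. By induction, $a^r=0$ with $r=8^{\dim S}$. This exponent does not depend on $a$. A $\Q$-algebra which is nil of bounded exponent is nilpotent, by the Nagata-Higman theorem \cite{Hi}.
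\end{proof}

\begin{lemma}\label{split}
Let $J=\End(\h(X))$ and $\Lambda=\{s:V_s(\h(X))\ne0\}$, or else let $J=I$ and $\Lambda=\{s\ne\eta:V_s(\h(X))\ne0\}$. Assume that $J\cap\ker V$ is nilpotent and that $N_s=V_s(\h(X))$ for $s\in\Lambda$. Then there are orthogonal idempotents $e_s\in J$, for $s\in\Lambda$, such that $V(e_s)$ is the projection onto $V_s(\h(X))$ and $(X,e_s)=\IC(P_s)$ with $P_s$ of curve type.
\end{lemma}
\begin{proof}
For $s\in\Lambda$, choose $\Gamma:\iota_sQ\to\h(X)$ with $Q$ of curve type and $V_s(\Gamma)$ surjective. Then $V_s(\tr\Gamma)$ is injective. Apply (C2) to $\phi=\tr\Gamma\,\Gamma:Q\to Q^\vee(m_s)$. The relation $\phi\gamma\phi=\phi$ in homology forces $V_s(\Gamma\gamma\,\tr\Gamma)=\mathrm{id}$. By taking closures, extend $\Gamma\gamma\,\tr\Gamma$ to an element $b_s\in J$ supported over $Z_s$. Define, by induction on $\dim s$,
$$a_s=\Big(1-\sum_{s'\in\Lambda\cap Z_s,\ s'\ne s}a_{s'}\Big)\,b_s.$$
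Then $V(a_s)$ is the projection onto $V_s(\h(X))$. So the $a_s$ are orthogonal idempotents modulo $J\cap\ker V$, and they lift to orthogonal idempotents $e_s\in J$.

The element $e_sa_se_s$ differs from $e_s$ by a nilpotent element, so it is an automorphism of $(X,e_s)$. Hence $e_s$ factors through $b_s$. It follows that $(X,e_s)$ vanishes off $Z_s$, and that near $s$ it is a direct summand $\iota_sP_s$ of $\iota_sQ$. Finally, the endomorphisms of $(X,e_s)$ which vanish near $s$ lie in $J\cap\ker V$, so they form a nilpotent ideal.
\end{proof}

\begin{proposition}\label{main}
Assume that $(*)$ holds at every point over which $f$ is not smooth. Then $\IC(\h(X_\eta))$ exists, and $\h(X)\simeq\IC(\h(X_\eta))\oplus M'$, where $M'$ is of curve type and vanishes near $\eta$.
\end{proposition}
\begin{proof}
If $s\ne\eta$ and $f$ is smooth over $s$, then $V_s(\h(X))=0$. So lemma \ref{local} and proposition \ref{nil} allow us to apply lemma \ref{split} with $J=I$. Put $M'=\bigoplus(X,e_s)$ and $M=(X,1-\sum e_s)$. The motive $M$ agrees with $\h(X)$ near $\eta$, and $V_s(M)=0$ for $s\ne\eta$. Its endomorphisms which vanish near $\eta$ therefore lie in $I\cap\ker V$. Thus $M=\IC(\h(X_\eta))$.
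\end{proof}

\subsection{Proof of theorem \ref{T2}}

We use the generalized decomposition of the diagonal in the following form \cite[\S3.2]{V1}.
\begin{itemize}
\item[(D)] Let $Y$ be a complex smooth projective variety of dimension $n$, with $CH_j(Y)_\alg$ representable for $j\le k$. Then $\Delta_Y$ is a sum of cycles supported on products $D\times D'$ with $\dim D+\dim D'\le n+1$, and of a cycle supported on $W\times Y$ with $\dim W\le n-k-1$.
\end{itemize}
The cycles of the first kind factor through motives of curve type. To see this, desingularize $D$ and $D'$ and apply lemma \ref{div}.\medskip

$(4\Rightarrow3)$. The geometric fibre at $s$ is carried to a very general closed fibre over $Z_s$ by a suitable field isomorphism $\overline{k(s)}\simeq\C$ \cite[lemma 2.1]{V3}. Hence $\rho(X_s)=-\infty$.

$(3\Rightarrow1)$. At the point $\eta$, lemma \ref{local} applies to the identity and shows that $\h(X_\eta)$ is of curve type. By proposition \ref{main}, $\h(X)$ is of curve type in $\M(S)$, which is statement 1.

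$(1\Leftrightarrow2)$. The endomorphisms of $Rf_*\Q$ which act as zero on perverse cohomology form a nilpotent ideal. So $\ker R$ is nilpotent on $\End(\h(X))$ if and only if $\ker V$ is. Now $(1\Rightarrow2)$ follows from lemma \ref{cat}, and $(2\Rightarrow1)$ follows from lemma \ref{split} with $J=\End(\h(X))$. In the latter case, $1-\sum e_s$ is an idempotent in $\ker V$, hence zero.

$(1\Rightarrow4)$ for $f$ smooth. The geometric generic fibre has representable Chow groups, so (D) holds for it with $W=\emptyset$. Such a decomposition specializes to every closed fibre. The motive of every closed fibre is therefore of curve type. \qed

\subsection{Proof of theorem \ref{T1}}

By proposition \ref{constr}, it is enough to check that the points in question are admissible.

\paragraph{Points of dimension at most $2$.} We show that every motive of curve type over $k(s)$ has an intermediate extension. It suffices to treat $\h(C)$ with $C$ connected of dimension at most $1$. Choose a model $\mathcal C$ of $C$ which is projective over $Z_s$ and smooth over $\C$, and let $d'\le3$ be its dimension. At a non-generic point $s'$ of $Z_s$ we have $\dim\mathcal C_{s'}+\dim s'\le d'-1$, whence
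$$2\rho(\mathcal C_{s'})+\dim s'\le2d'-2\le d'+1.$$
The generic fibre has representable Chow groups. So $\mathcal C\to Z_s$ satisfies $(*)$ everywhere, and proposition \ref{main} provides $\IC(\h(C))$.

\paragraph{The case where the singular fibres satisfy $(*)$.} The points $s\ne\eta$ are admissible by proposition \ref{main}. For the point $\eta$, choose $\Gamma:Q\to\h(X_\eta)$, with $Q$ of curve type, whose image in homology is $N_\eta$. By (C1) and (C2), there is a direct summand $Q'$ of $Q$ whose homology is a complement of the kernel of $\tr\Gamma\,\Gamma$. Then $H_*(Q')$ maps isomorphically onto $N_\eta/N^0_\eta$. The composite
$$Q'\longrightarrow\h(X_\eta)\longrightarrow Q^\vee(m_\eta)$$
is injective in homology, so it is split injective, again by (C1) and (C2). Thus $Q'$ is a direct summand of $\h(X_\eta)$. Since $\IC(\h(X_\eta))$ exists, so does $\IC(Q')$.

\paragraph{The birational statement.} Finitely many curves over $k(\eta)$ span $N_\eta$. They are all dominated by a single connected curve $C$, for instance by a linear section of a component of their product.

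We use two known results. First, every surjective morphism of complex projective varieties has a projective birational model which is equidimensional, whose base is smooth and whose total space has quotient singularities. This is \cite[theorem 2.1, proposition 4.4 and remark 4.5]{AK}, together with \cite{ADK} when the generic fibre is not geometrically connected. Second, a projective variety with quotient singularities has a finite cover by a smooth variety; apply \cite[theorem 1]{KV} to the associated smooth stack.

Applied to a projective model of $C$, these results give $S'\to S$ and a smooth variety $\mathcal C'$, projective over $S'$, whose fibres are curves and whose generic fibre dominates $C$. By theorem \ref{T2}, $\h(\mathcal C'_\eta)$ has an intermediate extension to $S'$, and so does its direct summand $\h(C)$. Hence $\eta$ is admissible for every model $X'\to S'$. \qed

\section{Relative Chow-K\"unneth decompositions}

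\subsection{Proof of theorem \ref{T3}}

\begin{lemma}\label{comp}
Let $Y$ be a complex smooth projective variety of dimension $n$, with $CH_j(Y)_\alg$ representable for $j\le(n-3)/2$. Then $2\rho(Y)\le n+2$, and $H_i(Y)=N_i(Y)$ for $i>n$.
\end{lemma}
\begin{proof}
For $n\le2$ this follows from $\rho(Y)\le n$ and lemma \ref{div}. Otherwise, transpose (D) with $k=\lfloor(n-3)/2\rfloor$. We find that the Chow groups and the homology of $Y$ are spanned by those of a motive of curve type and by those of a desingularization $\tilde W$ of $W$. Moreover $2\dim W\le2(n-k-1)\le n+2$. This gives the first claim. The second follows from lemma \ref{div} applied to $\tilde W$.
\end{proof}

We now prove theorem \ref{T3}. For $s\ne\eta$ we have $\dim X_s\le m_s-1$. Suppose that $\dim S\ge3$ and that $f$ is not smooth over $s$. The Chow groups of a fibre are spanned by those of its desingularized components. Lemma \ref{comp}, applied over a very general point of $Z_s$, therefore gives $2\rho(X_s)\le\dim X_s+2\le m_s+1$. So theorem \ref{T1} applies with $\Sigma=S$, whatever the dimension of $S$.

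By the proof of lemma \ref{eps}, the stalk of $V_{s,i}$ at a very general point $t$ is spanned by the groups $H_i(\tilde F)$, where $F$ runs through the components of $X_t$. Hence $N_{s,i}=V_{s,i}$ for $i>\dim X_s$. This covers $i\ge m_s$ if $s\ne\eta$, and $i>m_\eta$ if $s=\eta$. By relative hard Lefschetz, $N_{s,i}=V_{s,i}$ and $N^0_{s,i}=0$ for all $(s,i)\ne(\eta,m_\eta)$. It remains to replace $\Pi_{\eta,m_\eta}$ by
$$\Delta_X-\sum_{(s,i)\ne(\eta,m_\eta)}\Pi_{s,i},$$
which is a self-dual idempotent orthogonal to the others. \qed

\begin{examples}
Theorem \ref{T3} applies in the following situations, with $X$ always smooth.
\begin{itemize}
\item $S$ is arbitrary, the fibres have dimension at most $4$, and their components of dimension $3$ or $4$ have desingularizations with representable $CH_0$. Both assumptions then hold by lemma \ref{comp}. This is the relative form of the result on fourfolds in \cite[\S4.2]{V1}.
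\item In particular, $f$ is a flat family of cubic fourfolds with arbitrary degenerations. Indeed, a component of a cubic fourfold is unirational or is a cone over a plane cubic.
\item $\dim S\le2$, and the components of the fibres are threefolds whose desingularizations satisfy $h^{2,0}=0$, as in a degeneration of Calabi-Yau threefolds with canonical singularities. Here the Lefschetz $(1,1)$-theorem suffices, and nothing is assumed about Chow groups.
\end{itemize}
\end{examples}

\subsection{The limits of theorem \ref{T1}}

The next argument is a variant of the observation on isolated singularities made in the introduction of \cite{CH}.

\begin{proposition}\label{sharp}
Suppose that idempotents $\Pi_{\eta,i}$ with the second property of theorem \ref{T1} exist whenever $S=\mathbf A^3$, $d=4$ and $2\rho(X_s)\le m_s+2$ for all $s$. Then every complex smooth projective threefold satisfies the Lefschetz standard conjecture.
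\end{proposition}
\begin{proof}
Let $Y_0$ be a threefold with hyperplane class $H$. Blowing up the base points of a general net of hyperplane sections gives a morphism $g:Y\to\mathbf P^2$ whose fibres are curves. Put $h=c_1(g^*\mathcal O(1))=H-\sum E_k$, where the $E_k$ are the exceptional divisors. The map $h:H^2(Y)\to H^4(Y)$ is the direct sum of $H:H^2(Y_0)\to H^4(Y_0)$ and of the maps $E_k\mapsto-E_k^2$. In particular it is bijective.

Let $X$ be the total space of $g^*\mathcal O(-1)$, with its projective morphism to $\mathbf A^3$. The fibre over the origin is $Y$, and the other fibres are curves. The assumption therefore applies and provides the $\Pi_{\eta,i}$. Theorem \ref{T1} provides the $\Pi_{s,i}$ for $s\ne\eta$. For $s\ne0$, lemma \ref{local} gives $N_{s,i}=V_{s,i}$. So the product $a$ of the $1-\Pi_{s,i}$ over all $s\ne0$ and all $i$, taken in any order, satisfies $V_0(a)=\mathrm{id}$ and $V_s(a)=0$ for $s\ne0$.

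By theorem \ref{T2}, a power $a^r$ vanishes over $\mathbf A^3\setminus\{0\}$. Hence $a^r=\eps\gamma\,\tr\eps$ with $\gamma\in CH_4(Y\times Y)$, where $\eps$ is the graph of the zero section. We have $\tr\eps\,\eps=-h$ by the self-intersection formula. Applying $V_0$ to $\tr\eps\,a^r\eps$ gives $h\gamma h=-h$ in homology. Thus $-\gamma$ induces the inverse of $h:H^2(Y)\to H^4(Y)$, and its push-forward to $Y_0\times Y_0$ induces the inverse of $H:H^2(Y_0)\to H^4(Y_0)$. The Lefschetz isomorphisms on $H^0$ and $H^1$ always have algebraic inverses \cite{Sch}.
\end{proof}

\end{document}
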